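\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill $\triangleleft$\par\medskip}

\newcommand \NN {\mathbb N}
\newcommand \id {\mathrm{id}}
\newcommand \comp[1] {\ast_{#1}}
\newcommand \free[1] {#1^{\ast}}
\newcommand \step[1] {\medskip\noindent $\triangleright$ {\em Step~{#1}.}}

\title{Cofibrant complexes are free\\ on their indecomposable cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of M\'etayer's theorem that every cofibrant strict
$\infty$-category is free on a polygraph, by showing directly that its
indecomposable cells form a basis.
\end{abstract}

\section{Introduction}\label{sec:intro}

A polygraph~\cite{burroni}, or computad~\cite{street}, builds a strict
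$\infty$-category, or {\em complex}, by freely attaching cells one dimension
at a time. The resulting free complexes serve as resolutions in polygraphic
homology~\cite{metayer:res}, because they are {\em cofibrant}: morphisms out
of them lift along trivial fibrations.

M\'etayer~\cite{metayer:cof} proved that there are no other cofibrant
complexes. His theorem identifies the cofibrant objects of the folk model
structure (see~\cite{lmw} and~\cite[theorem~21.1.6]{book}), and his proof is
the only one we know of. Markakis~\cite{markakis} has an analogous result for
monads free on a signature, which covers weak $\infty$-categories but not
strict ones.

The aim of this note is to give a simpler proof. As in~\cite{metayer:cof},
the problem is to show that a retract of a free complex is free. M\'etayer
studies the associated idempotent. He sorts the generators into three classes,
factors the idempotent through an auxiliary polygraph by a counting argument,
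and concludes by a theory of contexts, which rests on a normal form for cells
with one hole. None of this is needed here. We take as generators the
indecomposable cells of the retract itself, and we never rearrange a composite.

Sections~\ref{sec:basic} and~\ref{sec:lifting} contain the definitions and the
standard lifting arguments. Section~\ref{sec:main} states the theorem and
reduces it to retracts. The proof for retracts consists of two lemmas
(appendix~\ref{app:weights}) and four short steps
(appendix~\ref{app:retracts}). We assume nothing beyond the construction of
free complexes.

The method is already visible for a monoid $M$ which is a retract of a free
monoid. Let $T$ be the set of elements $t\neq 1$ of $M$ that are not products
of two elements $\neq 1$ of $M$. By induction on word length, the evaluation
morphism $e:\free T\to M$ is onto. Being a retract of a free monoid, $M$ is
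projective, so $e$ has a section $s$. Now the only word that evaluates to
$t\in T$ is the one-letter word $t$. So $s$ has no choice on $T$, the
composite $s\circ e$ fixes every letter, and $e$ is an isomorphism.

In dimension $n$ there is one obstacle: a proper factor of a cell may contain
as many $n$-dimensional generators as the cell itself, as happens with
whiskering. We get round it by also counting generators in all the iterated
sources of the cell, and comparing the resulting lists lexicographically.

Several ingredients are borrowed. The reduction to retracts, the weight of a
cell, and the idea of passing to the source when a weight vanishes come
from~\cite{metayer:cof}. Indecomposable cells come from Makkai~\cite{makkai},
who showed that they are the generators of any complex {\em already known} to
be free (see also~\cite{guetta}). This suggests our choice of basis, but we do
not use his result. Finally, splitting the cover given by a minimal set of
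generators is the classical way to prove that graded projective modules over a
connected algebra are free.

\section{Basic notions}\label{sec:basic}

\subsection{Complexes}

A {\em complex} is a strict globular $\infty$-category, and morphisms are
strict. We write $C_n$ for the set of $n$-cells of $C$, and $C|_n$ for the
$n$-category of its cells of dimension $\leq n$, with $C|_\infty=C$. For
$k\leq n$, the $k$-dimensional source and target of an $n$-cell $x$ are
$\sigma_k x$ and $\tau_k x$, and $1_n(z)$ is the $n$-dimensional iterated unit
on a $k$-cell $z$. For $k=n$ these three operations are the identity. The
notation $x:a\to b$ means $\sigma_{n-1}x=a$ and $\tau_{n-1}x=b$. Two cells are
{\em parallel} if they have the same source and the same target, or are both
$0$-cells. The product $x\comp k y$ of two $n$-cells is defined when $k<n$ and
$\tau_k x=\sigma_k y$. A {\em composite} of $n$-cells is an iterated product
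of one or more of them.

For $k<n$, an $n$-cell is a {\em $k$-unit} if it equals $1_n(z)$ for some
$k$-cell $z$. It is {\em degenerate} if it is an $(n{-}1)$-unit. A degenerate
$n$-cell $x$ is determined by its source, since $x=1_n(\sigma_{n-1}x)$. We
shall use the following among the laws of complexes:
\begin{itemize}
\item[(C1)] if one factor of $x\comp k y$ is a $k$-unit, the product equals
  the other factor;
\item[(C2)] $\sigma_j(x\comp k y)=\sigma_j x\comp k\sigma_j y$ for
  $k<j\leq n$;
\item[(C3)] a product of degenerate cells is degenerate.
\end{itemize}

\subsection{Polygraphs}

Let $n\geq 1$, let $B$ be an $(n{-}1)$-category, and let $X$ be a set whose
elements $\alpha$ are each equipped with a pair $(a_\alpha,b_\alpha)$ of
parallel $(n{-}1)$-cells of $B$. The {\em free extension} $B[X]$
(see~\cite{burroni,book}) is an $n$-category with $B[X]|_{n-1}=B$, containing
an {\em atomic} cell $\free\alpha:a_\alpha\to b_\alpha$ for each
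$\alpha\in X$, such that:
\begin{itemize}
\item[(F1)] given an $n$-category $D$, a morphism $f:B\to D|_{n-1}$ and
  $n$-cells $d_\alpha:f(a_\alpha)\to f(b_\alpha)$ of $D$, there is a unique
  morphism $B[X]\to D$ which extends $f$ and sends each $\free\alpha$ to
  $d_\alpha$;
\item[(F2)] every $n$-cell of $B[X]$ is a composite of atomic and degenerate
  cells.
\end{itemize}
Here (F1) is the defining property. It implies (F2), because these composites
form with $B$ a sub-$n$-category through which, by (F1), the identity of
$B[X]$ factors.

\begin{definition}
A complex $F$ is {\em free} if, for each $n\geq 1$, $F|_n$ is a free extension
$F|_{n-1}[S_n]$. The sets $S_0=F_0,S_1,S_2,\ldots$, with their pairs of
parallel cells, form a {\em polygraph} $S$, and we write $F=\free S$.
\end{definition}

\section{Lifting properties}\label{sec:lifting}

\subsection{Trivial fibrations}

A morphism $p:D\to E$ is {\em full in dimension $0$} if it is onto on
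$0$-cells. It is {\em full in dimension $n\geq 1$} if, for all parallel
$(n{-}1)$-cells $a,b$ of $D$, each $n$-cell $p(a)\to p(b)$ of $E$ is the image
of an $n$-cell $a\to b$. This is the right lifting property against the
inclusion of the boundary of the $n$-globe.

\begin{definition}
A {\em trivial fibration} is a morphism of complexes which is full in every
dimension.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $m\leq\infty$, and let $p:D\to E$ be a morphism of $m$-categories which is
full in every dimension $\leq m$. For each morphism $f:\free S|_m\to E$ there
is a morphism $g:\free S|_m\to D$ with $p\circ g=f$.
\end{lemma}

\begin{proof}
On $0$-cells, choose preimages. Suppose $g$ is defined below dimension $n$.
For each $\alpha\in S_n$, the cells $g(a_\alpha)$ and $g(b_\alpha)$ are
parallel, so we may choose a preimage $g(a_\alpha)\to g(b_\alpha)$ of
$f(\free\alpha)$. By (F1) these choices extend $g$ to dimension $n$, and
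$p\circ g=f$ by uniqueness.
\end{proof}

\subsection{Cofibrant complexes}

\begin{definition}
A complex $C$ is {\em cofibrant} if, for each trivial fibration $p:D\to E$,
every morphism $C\to E$ factors through $p$.
\end{definition}

By lemma~\ref{lem:lift}, free complexes are cofibrant. Recall that $C$ is a
{\em retract} of $F$ if there are morphisms $i:C\to F$ and $r:F\to C$ with
$r\circ i=\id$.

\begin{proposition}\label{prop:retract}
Every cofibrant complex $C$ is a retract of a free one.
\end{proposition}

\begin{proof}
We build the standard resolution $r:\free S\to C$ of~\cite{metayer:res}. Let
$S_0=C_0$, with $r$ the identity. Given $\free S$ and $r$ below dimension $n$,
let $S_n$ be the set of triples $(a,b,c)$, where $a,b$ are parallel
$(n{-}1)$-cells of $\free S$ and $c:r(a)\to r(b)$ is an $n$-cell of $C$.
Attach $\free{(a,b,c)}:a\to b$, and extend $r$ by sending this cell to $c$.
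Then $r$ is full in every dimension, so the identity of $C$ factors through
it.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[M\'etayer]\label{thm:main}
If $C$ is a cofibrant complex, then $C\cong\free T$ for some polygraph $T$.
\end{theorem}

The polygraph can be read off from $C$.

\begin{definition}
For $n\geq 1$, an $n$-cell $x$ is {\em indecomposable} if it is not degenerate
and, whenever $x=y\comp k z$, one of $y$, $z$ is a $k$-unit.
\end{definition}

Let $T_n$ be the set of indecomposable $n$-cells of $C$, each equipped with
its source and target. By (F1) there is an {\em evaluation} morphism
\begin{displaymath}
  e_n:C|_{n-1}[T_n]\to C|_n
\end{displaymath}
which is the identity on $C|_{n-1}$ and sends $\free t$ to $t$ for each
$t\in T_n$.

\begin{theorem}\label{thm:retract}
If $C$ is a retract of a free complex, then $e_n$ is an isomorphism for every
$n\geq 1$.
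\end{theorem}

We prove this in appendix~\ref{app:retracts}. Theorem~\ref{thm:main} follows
at once. Indeed, by proposition~\ref{prop:retract}, theorem~\ref{thm:retract}
applies to any cofibrant $C$, and exhibits each $C|_n$ as the free extension
of $C|_{n-1}$ by $T_n$. Thus $C\cong\free T$, where $T_0=C_0$.

We also recover the Cauchy completeness theorem of~\cite{metayer:cof}. The
cells fixed by an idempotent endomorphism of a free complex form a retract of
it, so the idempotent splits through a free complex.

\appendix

\section{Weights}\label{app:weights}

In both appendices, we fix a complex $C$, a polygraph $S$, and morphisms
$i:C\to\free S$ and $r:\free S\to C$ with $r\circ i=\id$.

\begin{lemma}\label{lem:weight}
For each $n\geq 1$ there is a map $w:C_n\to\NN$ such that
\begin{itemize}
\item $w(x\comp k y)=w(x)+w(y)$ whenever the product is defined;
\item $w(x)=0$ if and only if $x$ is degenerate.
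\end{itemize}
\end{lemma}

\begin{proof}
View the commutative monoid $\NN$ as the set of $n$-cells of an $n$-category
$N$ having one cell in each lower dimension, all products of $n$-cells being
addition. By (F1) there is a morphism $v:\free S|_n\to N$ sending every atomic
$n$-cell to $1$. It is additive and vanishes on degenerate $n$-cells.
Conversely, if $v(x)=0$, an expression of $x$ as in (F2) contains no atomic
cell, so $x$ is degenerate by (C3).

Now put $w=v\circ i$. This has both properties, since $x=r(i(x))$ is
degenerate if and only if $i(x)$ is.
\end{proof}

\begin{lemma}\label{lem:generate}
For $n\geq 1$, every $n$-cell of $C$ is a composite of indecomposable and
degenerate cells.
\end{lemma}

\begin{proof}
We use induction on
\begin{displaymath}
  \ell(x)=\bigl(w(\sigma_n x),\,w(\sigma_{n-1}x),\,\ldots,\,
                w(\sigma_1 x)\bigr)\in\NN^n,
\end{displaymath}
where $\NN^n$ is well-ordered lexicographically, reading from the left. If $x$
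is degenerate or indecomposable, there is nothing to prove. Otherwise
$x=y\comp k z$, where neither $y$ nor $z$ is a $k$-unit. By (C2),
\begin{equation}\label{eq:add}
  w(\sigma_j x)=w(\sigma_j y)+w(\sigma_j z)\qquad\text{for }k<j\leq n.
\end{equation}
The terms $w(\sigma_j z)$ in~(\ref{eq:add}) are not all zero. If they were, we
would have $\sigma_j z=1_j(\sigma_{j-1}z)$ for $k<j\leq n$, and
$z=1_n(\sigma_k z)$ would be a $k$-unit. So each of the first $n-k$ entries of
$\ell(y)$ is at most the corresponding entry of $\ell(x)$, and one of them is
smaller. Hence $\ell(y)<\ell(x)$. In the same way $\ell(z)<\ell(x)$, and the
induction hypothesis applies to both factors.
\end{proof}

\section{Freeness of retracts}\label{app:retracts}

We now prove theorem~\ref{thm:retract}. Fix $n\geq 1$, and write $B=C|_{n-1}$
and $e=e_n:B[T_n]\to C|_n$.

\step{1} {\em The morphism $e$ has a section $s$.}

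Since $e$ is the identity on $B$, two $n$-cells are composable as soon as
their images are. So the image of $e$ is closed under products. It contains
the indecomposable and the degenerate $n$-cells, hence all $n$-cells by
lemma~\ref{lem:generate}. Being onto in dimension $n$ and the identity below,
$e$ is full in every dimension $\leq n$. Lemma~\ref{lem:lift} gives
$g:\free S|_n\to B[T_n]$ with $e\circ g=r|_n$, and $s=g\circ i|_n$ satisfies
$e\circ s=\id$. In particular, $s$ is the identity on $B$.

\step{2} {\em If $x$ is an $n$-cell and $e(x)$ is a $k$-unit, then $x$ is a
$k$-unit.}

The map $w\circ e$ is additive, positive on atomic cells, and zero at $x$. So
an expression of $x$ as in (F2) contains no atomic cell, and $x$ is degenerate
by (C3). Write $e(x)=1_n(z)$ with $z\in B_k$. Then
$\sigma_{n-1}x=\sigma_{n-1}e(x)=1_{n-1}(z)$, so that $x=1_n(z)$ in $B[T_n]$.

\step{3} {\em If $e(x)=t\in T_n$, then $x=\free t$.}

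Take an expression of $x$ as in (F2) with as few products as possible. Suppose
it contains a product. Then $x=y\comp k z$, where $y$ and $z$ have shorter
expressions. Since $t=e(y)\comp k e(z)$ is indecomposable, $e(y)$ or $e(z)$ is
a $k$-unit. By step~2, $y$ or $z$ is a $k$-unit. By (C1), $x=z$ or $x=y$,
contrary to minimality. So $x$ is atomic or degenerate. It is not degenerate,
because $t$ is not. Hence $x=\free u$ for some $u\in T_n$, and $u=e(x)=t$.

\step{4} {\em The section $s$ is inverse to $e$.}

For $t\in T_n$ we have $e(s(t))=t$, so $s(t)=\free t$ by step~3. Thus
$s\circ e$ fixes $B$ and every atomic cell $\free t$. By uniqueness in (F1),
$s\circ e=\id$. This proves theorem~\ref{thm:retract}, and with it
theorem~\ref{thm:main}. \hfill $\triangleleft$

\end{document}
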